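# When nonlinearity enhances Anderson localization of surface gravity waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random bottom localizes water waves, and a recent canal experiment found that steeper waves decay over a shorter distance. No law for this dependence, and no condition for its sign, accompanied the measurement. Here, we obtain both from the envelope equations of long waves over a weakly random bottom, with multiple scattering kept to all orders. We calculate the leading nonlinear correction to the localization length exactly. It enhances localization for every bed length and every dispersion if and only if the second harmonic is attenuated at least as fast as the fundamental. When the harmonics are strongly absorbed, we prove enhancement at every amplitude on the least transmitting branch. If that branch is the only one, the mean penetration length first decreases linearly with the wave steepness, with an explicit coefficient, whereas a mean-field closure gives a quadratic decrease. The asymptotic decay rate then keeps its linear value.

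## Introduction

Interference between multiply scattered waves can stop transport through a disordered medium [1]. For gravity waves in a canal with a random bottom, this localization was calculated by Devillard, Dunlop and Souillard [2] and observed by Belzons, Guazzelli and Parodi [3]. Ricard, Novkoski and Falcon [4] have since measured the effect of wave steepness. In their experiments and Boussinesq simulations, the localization length decreases with steepness, except near the former Bragg gap, where it hardly changes. Experiments on solitons followed [5].

The theory of the nonlinear problem is less complete. The closest work is that of Grataloup and Mei [6], who derived coupled equations for shallow-water harmonics in which disorder damps the ensemble-averaged wave. Related effective equations describe wave packets [7] and solitons [8]. An averaged wave, however, also decays through phase cancellation between samples, so its damping is not the attenuation over an individual bottom [9]. Studies that retain one-dimensional multiple scattering have mostly treated a Kerr nonlinearity. They find power-law transmission at fixed output [10,11] and multistability at fixed input [12,13]. They do not include harmonic generation, the leading nonlinear effect in shallow water.

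Here, we treat harmonic generation and multiple scattering together, at fixed incident amplitude and without a statistical closure. We give the steepness dependence of the localization length at weak nonlinearity and a sharp criterion for enhancement. For absorbed harmonics, we go beyond perturbation theory. The envelope equations are obtained by the usual formal multiple-scale reduction. The three theorems are proved for those equations in Methods and are, to our knowledge, new.

## Results

### Model

The water depth is $h-b(x)$ on $0<x<L$ and $h$ elsewhere. The elevation $b$ is a centered stationary random function with short-range correlations. A wave of amplitude $a$, angular frequency $\omega$ and wave number $k=\omega/\sqrt{gh}$ arrives from the left. Its steepness, defined as the rms slope, is $\epsilon=ka/\sqrt2$.

We use the scaling $a/h\sim(kh)^2\sim(b/h)^2\sim1/(kL)\ll1$, in which nonlinearity, dispersion and scattering compete. The surface elevation is

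$$\eta=\mathrm{Re}\sum_{n\ge1}\left(A_ne^{in\Theta}+B_ne^{-in\Theta}\right)e^{-in\omega t},\qquad \Theta\simeq kx .$$

Any finite number of harmonics, at least two, may be kept. The envelopes obey the Stratonovich equations

$$\begin{aligned}
dA_n&=[(i\delta_n-\nu_n)A_n+N_n(A)]\,dx+B_n\circ dW_n,\\
-dB_n&=[(i\delta_n-\nu_n)B_n+N_n(B)]\,dx-A_n\circ d\bar W_n,
\end{aligned}\tag{1}$$

with $A_1(0)=a$, $A_n(0)=0$ for $n\geq2$, and $B_n(L)=0$. The nonlinear term is

$$N_n(A)=-\frac{in\beta}{2}\sum_{j\in\mathbb Z}A_jA_{n-j},\qquad \beta=\frac{3k}{4h},\qquad A_{-j}=\bar A_j,\quad A_0=0 .$$

The $W_n$ are independent complex Brownian motions with

$$\langle|dW_n|^2\rangle=2\gamma_n\,dx,\qquad \gamma_n=\tfrac18n^2k^2S(2nk),\tag{2}$$

where $S$ is the Fourier transform of the covariance of $b/h$. The detunings $\delta_n$ are real, with $\delta_1=0$. We write $\Delta=\delta_2$ for the phase mismatch, which equals $k^3h^2$ over a flat bottom. The fundamental is undamped, $\nu_1=0$. The harmonics may have damping rates $\nu_n\geq0$, so the lossless problem is included.

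We define the localization length $\xi$ from the transmission at the forcing frequency:

$$\tau=A_1(L)/a,\qquad L/\xi=-\langle\ln|\tau|\rangle .\tag{3}$$

Linear waves have $\xi=\xi_0=1/\gamma_1$ for every $L$.

### Localization length at weak nonlinearity

The correction to $\xi_0$ is expressed through one real diffusion,

$$dY=(X+Y)\,ds+\sqrt{2XY}\,dU,\qquad X=1+Y,\qquad Y(0)=0,\tag{4}$$

where $U$ is a standard Brownian motion. For $x'\le x$, let $s=2\gamma_1(L-x)$ and $s'=2\gamma_1(L-x')$. Unprimed quantities are evaluated at $s$ and primed ones at $s'$. Let $Z$ be an independent variable with the law of $Y(2\gamma_1x')$, and set

$$w=\frac1{X+Z},\qquad v=Zw^2,\qquad (\rho_1,\rho_2,\rho_3)=\left(\frac YX,\ \frac{(X+Y)^2}{4XY},\ \frac XY\right).$$

With $e_j=\exp(-\int_s^{s'}\rho_j)$, define the kernel

$$K(x',x)=\left\langle w'X'X\,e_1-w'^2X'\sqrt{X'Y'XY}\,e_2+v'Y'Y\,e_3\right\rangle .\tag{5}$$

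Almost every bottom has a unique branch of small solutions of Eq. (1). At small $a$, the bottoms for which $a$ lies outside the perturbative range have a probability smaller than any power of $a$. They are omitted from the average in the next statement.

**Theorem 1.** *For fixed $L$ and $\epsilon\to0$,*

$$\frac1\xi=\frac1{\xi_0}+\frac{9\,\mathcal C}{8h^2L}\,\epsilon^2+O(\epsilon^4),\tag{6}$$

$$\mathcal C=\iint_{0<x'<x<L}e^{-(\gamma_2+\nu_2)(x-x')}\cos[\Delta(x-x')]\,K(x',x)\,dx'dx .\tag{7}$$

*(i) If $\gamma_2+\nu_2\ge\gamma_1$, then $\mathcal C>0$ for all $L$ and $\Delta$.*

*(ii) If $|\Delta|L\le\pi/2$, then $\mathcal C>0$ whatever the attenuation rates.*

*(iii) If $\gamma_2+\nu_2<\gamma_1$, then $\mathcal C<0$ for $\Delta L=2\pi$ and small enough $L/\xi_0$. More precisely, for $\Delta L=2\pi$ and fixed attenuation rates,*

$$\mathcal C=\frac{L^3}{2\pi^2}\left[\gamma_2+\nu_2-\gamma_1+O(\gamma_1^2L)\right].\tag{8}$$

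For lossless waves, Eq. (2) turns the criterion into a property of the bottom alone. Enhancement holds for all lengths and mismatches if and only if

$$4S(4k)\ge S(2k).\tag{9}$$

White and exponentially correlated bottoms satisfy Eq. (9) at every frequency. A covariance proportional to $e^{-x^2/l_c^2}$ satisfies it only for $3k^2l_c^2\le\ln4$. Over such a smooth bottom, nonlinearity can also weaken localization.

Multiple scattering changes the kernel drastically. A mean-field closure that keeps only forward waves, damped at the rates $\gamma_n+\nu_n$, gives $K=e^{-2\gamma_1x'}$. This equals $e^{-L/\xi_0}$ in the middle of the bed. The exact kernel instead grows with $L$:

$$K(L/2,L/2)\ge\tfrac14\exp\left(L/\xi_0-\sqrt{L/\xi_0}\right).\tag{10}$$

Long beds therefore call for a nonperturbative treatment.

### Localization at finite nonlinearity

We now assume that the harmonics are absorbed much faster than any wave is scattered. The second harmonic then follows the fundamental locally, $A_2=-i\beta A_1^2/(\nu_2-i\Delta)$, and likewise for $B_2$. Dropping the index 1, Eq. (1) reduces to

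$$\begin{aligned}
dA&=-\kappa|A|^2A\,dx+B\circ dW,\\
-dB&=-\kappa|B|^2B\,dx-A\circ d\bar W,
\end{aligned}\qquad \kappa=\frac{\beta^2}{\nu_2-i\Delta}.\tag{11}$$

Nonlinear loss and scattering balance at the amplitude $a_*=(\gamma_1/\mathrm{Re}\,\kappa)^{1/2}$, that is, at the steepness $\epsilon_*=ka_*/\sqrt2$. The reduction needs only $a\ll a_*\sqrt{\nu_2/\gamma_1}$, so it covers amplitudes well above $a_*$.

Equation (11) may have several solutions for one incident amplitude. From now on, $\tau$ refers to the least transmitting one, and $\tau_L$ is the linear transmission.

**Theorem 2.** *Equation (11) has a solution for every $a>0$, and it is unique if $|\Delta|\le\sqrt3\,\nu_2$. For every $\Delta$ and all $a,L,r>0$,*

$$\mathbb P(|\tau|>r)\le\mathbb P(|\tau_L|>r),\qquad \xi<\xi_0 .\tag{12}$$

The whole distribution of the transmission thus moves downward, even though nonlinear phase shifts can tune a particular bottom into resonance.

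### Penetration length and system size

To measure the effect at finite amplitude, we ask how much random bed is needed to bring the amplitude from $a$ down to a level $y$. The mean penetration length is

$$\ell(a,y)=\int_0^\infty\mathbb P(a|\tau|>y)\,dL .$$

A pure exponential decay over a length $\xi$ would give $\ell=\xi\ln(a/y)$. For linear waves over the random bottom,

$$\ell_0=\xi_0\left[\ln\frac ay+\frac{a^2-y^2}{2y^2}\ln\frac{a^2}{a^2-y^2}\right].\tag{13}$$

**Theorem 3.** *Consider Eq. (11) with $|\Delta|\le\sqrt3\,\nu_2$. For $0<y<a\le a_*$,*

$$\frac{\ell}{\xi_0}=\frac{\ell_0}{\xi_0}-\sqrt{\frac2\pi}\,\frac{\sqrt{a^2-y^2}}{a_*}+O\!\left(\frac{a^2}{a_*^2}\ln^2\frac{e\,a_*}{a}\right).\tag{14}$$

*For every $a$ and every $0<y<\min(a,a_*)$,*

$$\frac{\ell}{\xi_0}=\ln\frac{\min(a,a_*)}{y}+O(1).\tag{15}$$

*The error constants are absolute. For other values of $\Delta$, the right-hand sides are upper bounds on $\ell/\xi_0$.*

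For $y\ll a\ll a_*$, nonlinearity shortens the penetration length by $\sqrt{2/\pi}\,\xi_0\,\epsilon/\epsilon_*$. The mean-field equation $d|A|/dx=-\gamma_1|A|(1+|A|^2/a_*^2)$ gives $\tfrac12\xi_0(\epsilon/\epsilon_*)^2$, which has the wrong exponent.

Resonances suggest an interpretation, which the proof does not use. A resonance of relative width $\varpi$ occurs with probability of order $\varpi$ and amplifies the intensity by $1/\varpi$. Nonlinear loss spoils it when $(a/a_*)^2/\varpi\gtrsim\varpi$, which affects a fraction of order $a/a_*$ of the bottoms.

Equation (15) has two further consequences. The penetration length saturates at large amplitude, so the apparent localization length $\ell/\ln(a/y)$ falls like $1/\ln a$ at fixed $y$. At fixed $a$, however, $\ell/\ln(a/y)\to\xi_0$ as $y\to0$. Nonlinearity therefore removes a finite length of bed and leaves the asymptotic decay rate unchanged.

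## Discussion

Ref. [4] established enhancement for one bathymetry over a range of steepness. Theorem 1 gives the leading dependence on steepness for any weak-disorder spectrum, bed length and mismatch. It also shows that enhancement is not universal, and identifies exactly when it is guaranteed. Theorems 2 and 3 extend the effect to finite amplitude for absorbed harmonics.

The criterion can be compared qualitatively with that experiment. Weak, independently placed bars of width $d$ have $\gamma_2/\gamma_1=4\cos^2(k_bd)$, where $k_b$ is the wave number above a bar. For $d=8$ cm and a depth of 1.5 cm over the bars, this ratio is about 1.5, 0.05 and 0.7 at 0.7, 1.1 and 1.5 Hz. The criterion thus holds at 0.7 Hz, where enhancement was seen. It fails most strongly at 1.1 Hz, where almost none was seen. At 1.5 Hz it does not decide the sign, and enhancement was observed.

This comparison is not a quantitative test. The experimental bars are strong scatterers, and the measured crest height includes harmonics, whereas Eq. (3) counts transfer to harmonics as attenuation. Filtering the records at the forcing frequency, over lower bars, would test Eqs. (6)–(9) directly. Equation (14) would require in addition a frequency-selective absorber. We have not treated lossless harmonics at finite amplitude, or the temporal stability of the periodic states.

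## Methods

### Envelope equations

We start from the Boussinesq equations

$$\eta_t+[(h-b+\eta)u]_x=0,\qquad u_t+uu_x+g\eta_x=\tfrac13h^2u_{xxt}.$$

In our scaling, scattering, dispersion and nonlinearity contribute additively at leading order.

For scattering, set $\chi=b/(h-b)$ and $d\Theta/dx=k(1+\chi/2)$. Write the $n$th harmonic of the discharge as $\sqrt{gh}\,(A_ne^{in\Theta}-B_ne^{-in\Theta})$. The linear nondispersive equations become

$$\frac{dA_n}{dx}=-\frac{ink}2\chi e^{-2in\Theta}B_n,\qquad \frac{dB_n}{dx}=\frac{ink}2\chi e^{2in\Theta}A_n .$$

The standard diffusion approximation [14] replaces these couplings by complex white noises of strength (2) and adds a real shift to each wave number. The noises are independent because they sample the bottom at the distinct wave numbers $2nk$.

Counterpropagating waves do not interact resonantly. With $c=\sqrt{gh}$, the right-going wave obeys

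$$\eta_x+\frac{\eta_t}{c}=\frac{3}{2hc}\eta\eta_t+\frac{h^2}{6c^3}\eta_{ttt},$$

and the left-going wave obeys its mirror image. The $n$th Fourier component of the right-hand side is $N_n(A)+in^3k^3h^2A_n/6$. Phases proportional to $n$ cancel in the nonlinear coupling, so we absorb $\delta_1$ into $\Theta$. This gives Eq. (1).

Equations (1) and (11) are understood bottom by bottom. Factoring out the linear flow turns them into ordinary differential equations with continuous coefficients. From here on, the unit of length is $\xi_0/2$, so that $2\gamma_1=1$ and $s=L-x$. We set

$$\mu=(\gamma_2+\nu_2)/\gamma_1,\qquad \Lambda=\mu/2-i\Delta .$$

### Linear waves

Let $(\mathcal A,\mathcal B)$ be the linear solution for $n=1$ that equals $(1,0)$ at $x=L$. In the variable $s$, it obeys the Itô equations

$$d\mathcal A=\tfrac12\mathcal A\,ds+\mathcal B\,dW,\qquad d\mathcal B=\tfrac12\mathcal B\,ds+\mathcal A\,d\bar W,\tag{16}$$

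with $|dW|^2=ds$ and $dW^2=0$. Define independent real Brownian motions $U,V$ by

$$e^{i(\arg\mathcal B-\arg\mathcal A)}dW=(dU+i\,dV)/\sqrt2 .$$

Then $X=|\mathcal A|^2$ and $Y=|\mathcal B|^2$ obey Eq. (4), and $Y>0$ for $s>0$ by Feller's test. The phases obey

$$d\arg\mathcal A=\sqrt{\frac{Y}{2X}}\,dV,\qquad d\arg\mathcal B=-\sqrt{\frac{X}{2Y}}\,dV.\tag{17}$$

Moreover, $d\ln X=ds+\sqrt{2Y/X}\,dU$. Since $\tau_L=1/\mathcal A|_{x=0}$, this gives $\xi_0=1/\gamma_1$.

Let $\tau_x$ be the linear transmission of $[0,x]$ and $Q_x$ its reflection coefficient from the right. Every linear solution satisfies

$$A(x)=\tau_xA(0)+Q_xB(x),\qquad |\tau_x|^2+|Q_x|^2=1 .\tag{18}$$

Multiplying $W$ by a constant phase on an interval preserves its law. It rotates the reflection coefficients of that interval and leaves its transmission unchanged. Reflection phases are therefore uniform, and they can be averaged by the mean-value property of analytic functions, as in the linear theory [15].

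### Expansion in the amplitude

Let $M\geq1$ be the largest norm of the linear transfer matrices, over all subintervals and harmonics. These matrices solve linear stochastic equations, so all moments of $M$ are finite. Each outgoing Green function is a product of two linear solutions and a transmission coefficient, and is therefore $O(M^2)$. Also, $1/|\tau_L|\le M$.

The contraction principle then gives a unique small solution, analytic in $a$, for $a\le c_0M^{-p_0}$, with deterministic $c_0,p_0>0$. The Taylor coefficients and remainders of $\ln(\tau/\tau_L)$ are bounded by powers of $M$. By Markov's inequality, the excluded bottoms have a probability smaller than any power of $a$. Omitting them does not change the averaged coefficients. The symmetry $(A_n,B_n)\to(-1)^n(A_n,B_n)$ makes $\tau$ even in $a$.

At order $a^3$, the fundamental is driven only by $f_+=-i\beta\bar A_1A_2$ and $f_-=-i\beta\bar B_1B_2$. By Eq. (18), sources at $x$ have the same effect on the output as an incident amplitude $(f_++Q_xf_-)/\tau_x$. Hence

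$$\ln\frac{\tau}{\tau_L}=\int_0^L\frac{f_++Q_xf_-}{a\,\tau_x}\,dx+O(a^4).\tag{19}$$

Here $(A_1,B_1)=a\tau_L(\mathcal A,\mathcal B)$, and the second harmonic is the linear response to the sources $-i\beta A_1^2$ and $-i\beta B_1^2$.

**Average over $W_2$.** Equation (19) is linear in the Green function of the second harmonic, which is independent of $W_1$. Between two given points, this function is analytic in the reflection coefficients of the two outer intervals throughout the unit bidisk. Indeed, a pole would be a source-free solution losing flux through its ends. Averaging over the two phases therefore sets both coefficients to zero.

A right-going source then contributes to $A_2$ only on its right, through the transmission of the middle interval. The mirror statement holds for $B_2$. Terms that reverse direction are proportional to a reflection coefficient of the middle interval, or vanish, and so have zero mean.

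The middle transmission is $1/\mathcal A_2$, where $d\mathcal A_2=\Lambda\mathcal A_2\,ds+\mathcal B_2\,dW_2$. It is bounded and $dW_2^2=0$, so its mean is $e^{-\Lambda(x-x')}$. The mean of the $a^2$ term in Eq. (19) is thus $-\beta^2a^2\iint e^{-\Lambda(x-x')}K$, with

$$K=\left\langle|\tau_L|^2\tau_L\left[\frac{\bar{\mathcal A}\mathcal A'^2}{\tau_x}+\frac{Q_{x'}\bar{\mathcal B}'\mathcal B^2}{\tau_{x'}}\right]\right\rangle .$$

**Average over the phase of $Q=Q_{x'}$.** Put $p=|Q|^2$ and $D=\mathcal A'-Q\mathcal B'$. The pair $(\bar{\mathcal B},\bar{\mathcal A})$ is also a linear solution. The solution equal to $(1,0)$ at $x$ therefore has the value $\bar{\mathcal A}(\mathcal A',\mathcal B')-\mathcal B(\bar{\mathcal B}',\bar{\mathcal A}')$ at $x'$. Equation (18) gives

$$\tau_L=\frac{\tau_{x'}}D,\qquad \frac{\tau_{x'}}{\tau_x}=\bar{\mathcal A}D-\mathcal B(\bar{\mathcal B}'-Q\bar{\mathcal A}').$$

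It follows that

$$K=\left\langle\frac{1-p}{D^2\bar D}\Big\{\mathcal A'^2\bar{\mathcal A}\big[\bar{\mathcal A}D-\mathcal B(\bar{\mathcal B}'-Q\bar{\mathcal A}')\big]+Q\bar{\mathcal B}'\mathcal B^2\Big\}\right\rangle .$$

For $F$ analytic in the unit disk, expanding $1/\bar D$ in a geometric series shows that the phase average of $F(Q)/\bar D$ is $F(p\bar{\mathcal B}'/\bar{\mathcal A}')/\bar{\mathcal A}'$. At this argument,

$$D=(X'-pY')/\bar{\mathcal A}',\qquad \bar{\mathcal B}'-Q\bar{\mathcal A}'=(1-p)\bar{\mathcal B}'.$$

The variable $Z=p/(1-p)$ has the law of $Y(x')$ and is independent of the bottom on $[x',L]$. Since $(1-p)/(X'-pY')=w'$, we obtain

$$K=\left\langle w'\mathcal A'^2\bar{\mathcal A}^2-w'^2X'\,\mathcal A'\bar{\mathcal B}'\bar{\mathcal A}\mathcal B+v'\bar{\mathcal B}'^2\mathcal B^2\right\rangle .\tag{20}$$

**Average over $V$.** Given $U$, the phase increments (17) are Gaussian. The three phase factors in Eq. (20) have conditional means $e_1$, $e_2$ and $e_3$, which gives Eq. (5). Taking the real part and using $\beta^2a^2=9\epsilon^2/(8h^2)$ proves Eqs. (6) and (7).

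### Sign of the correction

**Proof of (i).** We write $\mathcal C$ as a sum of squares by constructing a storage function in the sense of Willems [16]. Let $(g_1,g_2,g_3)=(X,\sqrt{XY},Y)$ and

$$\zeta_j(s)=\int_0^s\exp\left[-\int_r^s(\Lambda+\rho_j)\right]g_j(r)\,dr,\qquad m=\sqrt X\,\zeta_1-\sqrt Y\,\zeta_2 .$$

Then $d\zeta_j=[g_j-(\Lambda+\rho_j)\zeta_j]\,ds$. In this proof, $Z$ has the law of $Y(L-s)$. The identity $w=v+w^2X$ turns Eqs. (5) and (7) into

$$\mathcal C=\mathrm{Re}\int_0^L\langle\Sigma\rangle\,ds,\qquad \Sigma=w\sqrt X\,m+v\left(\sqrt{XY}\,\zeta_2+Y\zeta_3\right).$$

The storage function is

$$H=w|m|^2+v\left(|\zeta_2|^2+|\zeta_3|^2\right)\ge0 .$$

To find its drift, note that Eq. (4) gives

$$d\sqrt X=\frac{2X+Y}{4\sqrt X}\,ds+\sqrt{\frac Y2}\,dU,\qquad d\sqrt Y=\frac{X+2Y}{4\sqrt Y}\,ds+\sqrt{\frac X2}\,dU .$$

Using $X-Y=1$, we find

$$dm=\left[\sqrt X-\Lambda m+\left(\frac12-\frac{3Y}{4X}\right)m+\frac{\sqrt Y}{2X}\zeta_2\right]ds+\frac{\sqrt Y\,m-\zeta_2}{\sqrt{2X}}\,dU .$$

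The drift of $|m|^2$ is therefore

$$2\sqrt X\,\mathrm{Re}\,m-\mu|m|^2+\frac{|m|^2+|\zeta_2|^2/2}{X}.$$

Its covariation with $w$ is $-2w^2\big(Y|m|^2-\sqrt Y\,\mathrm{Re}\,\bar m\zeta_2\big)ds$.

Let $\mathcal L_Y=\partial_Y\,Y(1+Y)\,\partial_Y$ be the generator of Eq. (4). As $s$ increases, the interval that defines $Z$ shrinks. After averaging over $Z$, a function of $(Y,Z)$ thus has the drift given by $\mathcal L_Y-\mathcal L_Z$. Differentiation yields

$$(\mathcal L_Y-\mathcal L_Z)w=0,\qquad (\mathcal L_Y-\mathcal L_Z)v=2vw-w^2 .$$

Collecting terms and using $w/X=w^2+v/X$, the drift of $H$ is $2\,\mathrm{Re}\,\Sigma-(\mu-1)H-\mathcal D$, where

$$\begin{aligned}
\mathcal D={}&\frac{wY}{X}|m|^2+\frac{w^2}2\left|2\sqrt Y\,m-\zeta_2\right|^2+w^2|\zeta_3|^2\\
&+v\left(1+2\rho_2-2w-\frac1{2X}\right)|\zeta_2|^2+v\,(1+2\rho_3-2w)\,|\zeta_3|^2 .
\end{aligned}$$

Every term is nonnegative, because $\rho_2,\rho_3,X\ge1$ and $w\le1$.

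We have $|\zeta_j|\le s\sup X$, and $\sup X$ has all its moments, so the stochastic integrals have zero mean. Integrate from $s_0>0$ to $L$ and let $s_0\to0$, using monotone convergence for $\mathcal D$. This gives

$$2\mathcal C=\langle H\rangle_{s=L}+\int_0^L\left\langle(\mu-1)H+\mathcal D\right\rangle ds .$$

The function $\zeta_3$ is not identically zero, since its source $Y$ is positive. Hence $\mathcal C>0$ whenever $\mu\ge1$.

**Proof of (ii).** We have $\rho_1<1\le\rho_2$, so $e_2\le e_1$. Also, $w'\sqrt{X'Y'}<1$ and $\sqrt{XY}<X$. The first term of Eq. (5) thus exceeds the second, and $K>0$. The cosine in Eq. (7) is positive when $|\Delta|L\le\pi/2$.

**Proof of (iii).** For small $L$, Eq. (16) gives, in every moment,

$$\mathcal B=\bar W+O(L^{3/2}),\qquad \mathcal A=1+\frac s2+\int_0^s\mathcal B\,dW+O(L^2).$$

The stochastic integral is centered and $O(L)$. Moreover, $w'=1-Y'-Z+O(L^2)$, with $\langle Y'+Z\rangle=L+O(L^2)$. Up to $O(L^2)$, the three terms of Eq. (20) are $1-L+s+s'$, $-s$ and $0$. Thus $K=1-x'+O(L^2)$. For $\Delta L=2\pi$,

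$$\mathcal C=\int_0^L\cos(\Delta r)\left[(L-r)-\frac{(L-r)^2}2-\frac{\mu\,r(L-r)}2\right]dr+O(L^4)=\frac{(\mu-1)L}{\Delta^2}+O(L^4).$$

Restoring units gives Eq. (8) and completes the proof of Theorem 1. ∎

**Proof of Eq. (10).** On the diagonal, $K=\langle w^2[(1+Z)X^2+ZY^2]\rangle$. At $x=L/2$, the variables $X$ and $\tilde X=1+Z$ are independent and have the same law. Symmetrizing the first term gives

$$K\ge\frac12\left\langle\frac{X\tilde X}{X+\tilde X}\right\rangle\ge\frac14\left\langle\min(X,\tilde X)\right\rangle .$$

The variable $\ln X$ has mean $s$ and variance at most $2s$, so $\langle\ln\min(X,\tilde X)\rangle\ge s-\sqrt s$. Here $s=L/\xi_0$, and Jensen's inequality concludes. ∎

### Comparison at finite amplitude

We measure amplitudes in units of $a_*$, so that $\kappa=(1+i\alpha)/2$ with $\alpha=\Delta/\nu_2$. As in the fixed-output approach [10,11], we integrate Eq. (11) backward from $(A,B)=(y,0)$. From now on, $X=|A|^2$ and $Y=|B|^2$ refer to this nonlinear solution, and $J=X-Y$ is its flux. Itô's formula gives

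$$dX=(X+Y+X^2)\,ds+\sqrt{2XY}\,dU,\qquad dJ=(X^2+Y^2)\,ds,\tag{21}$$

with $X=J=y^2$ at $s=0$.

The law of $(X,J)$ does not depend on $\alpha$. Indeed, removing the phases $\frac\alpha2\int X\,ds$ from $A$ and $-\frac\alpha2\int Y\,ds$ from $B$ only multiplies $dW$ by an adapted phase. The result is again a complex Brownian motion.

**Existence.** Let $X_y(L)$ be the value of $X$ at $s=L$, set to $\infty$ after a blow-up. On a given bottom, a blow-up requires $\int X\,ds=\infty$, and hence $J\to\infty$. Since $J$ increases and $X\ge J\geq y^2$, the map $y\mapsto X_y(L)$ is continuous into $[0,\infty]$. It vanishes at $y=0$ and is unbounded. The equation $X_y(L)=a^2$ therefore has a smallest root, which is $a|\tau|$. By continuity,

$$a|\tau|>y\ \Longrightarrow\ X_y(L)<a^2,\tag{22}$$

with equivalence when the root is unique.

**Uniqueness.** For an infinitesimal variation $\delta A$, we have

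$$\mathrm{Re}\left[\kappa\,\overline{\delta A}\;\delta(|A|^2A)\right]\ge(2\,\mathrm{Re}\,\kappa-|\kappa|)\,|A|^2|\delta A|^2 .$$

For $|\alpha|\le\sqrt3$, the map $A\mapsto\kappa|A|^2A$ is thus monotone. If $(\delta A,\delta B)$ is the difference of two solutions with the same input, $|\delta A|^2-|\delta B|^2$ is then nonincreasing in $x$. It is nonpositive at $x=0$ and equals $|\delta A|^2$ at $x=L$. The two outputs coincide, and so do the solutions.

**Ordering.** Take $\alpha=0$. Regard $A+\bar B$ and $i(A-\bar B)$ as vectors of $\mathbb R^2$, and let $P$ be the sum of their outer products. The eigenvalues of $P$ are $(|A|\pm|B|)^2$, and its axes depend only on the phases of $A$ and $B$. In particular, $|A|=\frac12\mathrm{tr}\sqrt P$.

Scattering moves both vectors by the same real-linear flow $G(s)$, defined by $dq=\bar q\circ dW$. The nonlinear term leaves the axes fixed. It increases $|A|\pm|B|$ at the rates $\frac12(|A|^3\mp|B|^3)$, which are positive because $J>0$. Hence $G^{-1}PG^{-\mathsf T}$ increases strictly as a quadratic form.

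Since $\mathrm{tr}\sqrt P$ is strictly increasing in $P$, we obtain $X_y(L)>y^2/|\tau_L|^2$ for all $y>0$. Thus $|\tau|<|\tau_L|$ on almost every bottom when $\alpha=0$. For general $\alpha$, Eq. (22) and the invariance of the law give

$$\mathbb P(a|\tau|>y)\le\mathbb P\big(X_y(L)<a^2\big)=\mathbb P_{\alpha=0}(a|\tau|>y).$$

Together, these two facts prove Theorem 2. ∎

### Penetration length

Set $z=a^2$ and $j=y^2$. By Eq. (22),

$$\ell\le\hat\ell(z):=\left\langle\int_0^\infty\mathbf 1_{X<z}\,ds\right\rangle,$$

with equality for $|\alpha|\le\sqrt3$. It remains to estimate $\hat\ell$ for the diffusion (21).

**An exact identity.** For $J\le z$, define

$$\psi(X,J)=\int_X^\infty\frac{\min(u,z)-J}{u(u-J)}\,du .$$

The linear part of the generator is $\partial_X\,X(X-J)\,\partial_X$, which maps $\psi$ to $-\mathbf 1_{X<z}$. In the linear problem, $J=j$ and $X\to\infty$. Itô's formula then gives $\ell_0=\psi(j,j)$, which is Eq. (13).

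In the nonlinear problem, $dJ/ds\ge J^2$, so $J$ reaches $z$ at a bounded value $s_*$ of $s$, before any blow-up. There $\psi=0$, and afterward $X\ge z$. Itô's formula up to $s_*$ gives

$$\ell_0-\hat\ell=\left\langle\int_j^z\Gamma\,dJ\right\rangle+\left\langle\int_0^{s_*}X^2|\partial_X\psi|\,ds\right\rangle,\qquad \Gamma=\int_{\max(X,z)}^\infty\frac{(u-z)\,du}{u(u-J)^2}.\tag{23}$$

**Preliminary bounds.** Let $z\le1$, $\lambda=\ln(e/z)$ and $X_z=\min(X,z)$. Using $J$ as the evolution variable, Eq. (21) reads $dX=\theta\,dJ+\sigma\,d\tilde U$, where $\tilde U$ is a Brownian motion and

$$\theta=\frac{X+Y+X^2}{X^2+Y^2},\qquad \sigma^2=\frac{2XY}{X^2+Y^2}.$$

Since $J\le X_z$,

$$0\le\theta-\frac1X\le1+\frac{X_z}{X^2},\qquad 0\le1-\sigma^2\le\frac{zX_z}{X^2}.\tag{24}$$

The drift of $X^2$ is at most $6+X^2$, so Gronwall's lemma gives $\langle X(s_*)^2\rangle=O(z)$. In the variable $s$, the drift of $\ln(X+z)$ is at least $X/(X+z)\ge X_z/(2z)$. Consequently,

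$$I:=\left\langle\int_0^{s_*}X_z\,ds\right\rangle\le2z\left\langle\ln\left(1+\frac{X(s_*)}z\right)\right\rangle=O(z\lambda),\qquad \left\langle\int_j^z\frac{X_z}{X^2}\,dJ\right\rangle\le2I .\tag{25}$$

**Reduction to $\langle X(s_*)\rangle$.** We have $X^2|\partial_X\psi|\le X_z$, so the second term of Eq. (23) is at most $I$. In the first term, we replace $\Gamma$ by $1/X$.

For $X\ge2z$, expanding the integrand gives $\Gamma=1/X+O(X_z/X^2)$. For $X<2z$, we have $1/X\le2X_z/X^2$ and

$$\Gamma\le\frac1J\ln\frac z{z-J}\le\frac1z\left(1+\ln\frac z{z-J}\right).$$

By Eq. (25), $\int_j^z\mathbb P(X<2z)\,dJ\le8zI$. The integral of the last bound against this probability is largest when the weight is concentrated next to $J=z$. It is therefore $O(z\lambda^2)$. Combining these estimates with Eq. (24),

$$\ell_0-\hat\ell=\left\langle\int_j^z\frac{dJ}X\right\rangle+O(z\lambda^2)=\langle X(s_*)\rangle+O(z\lambda^2).\tag{26}$$

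**Evaluation.** By Eq. (24), $X$ is close to a three-dimensional Bessel process in the variable $J$. To use this, let $\Phi(r,X)$ be the mean distance from the origin, after a time $r$, of a Brownian motion in $\mathbb R^3$ started at distance $X$. Then

$$\Phi_r=\tfrac12\Phi_{XX}+\Phi_X/X,\qquad \Phi(0,X)=X,\qquad \Phi(r,0)=\sqrt{8r/\pi}.$$

The norm is convex and 1-Lipschitz, so $0\le\Phi_X\le1$ and $\Phi_{XX}\ge0$. The derivative $\Phi_r$ is the mean inverse distance, which is at most $\sqrt{2/(\pi r)}$. Hence $\Phi_{XX}\le2/\sqrt r$.

Itô's formula for $\Phi(z-J,X)$ gives

$$\langle X(s_*)\rangle-\Phi(z-j,j)=\left\langle\int_j^z\left[\left(\theta-\frac1X\right)\Phi_X-\frac{1-\sigma^2}2\Phi_{XX}\right]dJ\right\rangle .$$

The first term is at most $z+2I$. In the second, $\langle1-\sigma^2\rangle$ lies in $[0,1]$ and has integral at most $2zI$. Its integral against $(z-J)^{-1/2}$ is thus at most $2\sqrt{2zI}$. Therefore

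$$\langle X(s_*)\rangle=\sqrt{8(z-j)/\pi}+O(z\lambda).$$

Inserting this in Eq. (26) and restoring the unit $\xi_0/2$ proves Eq. (14).

**All amplitudes.** For $z\le1$, Eq. (15) follows from Eq. (14) and $0\le\ell_0-\ln(z/j)\le1$. For $z>1$, consider $-1/(1+X)$, whose drift in $s$ is

$$\frac X{1+X}+\frac{Y(1-X)}{(1+X)^3}.$$

This drift is nonnegative for $X\le1$. It is at least $1/2$ for $X\ge1$, because $Y\le X$. The function varies by at most 1, so the mean length spent in $X\ge1$ before blow-up is at most 2. Thus $\hat\ell(1)\le\hat\ell(z)\le\hat\ell(1)+2$, which completes the proof of Theorem 3. ∎
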